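\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Divergence along integer Cantor sets]{Ergodic averages along integer Cantor sets can diverge just below $L \log L$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 37A30; Secondary: 11A63, 28A80, 42B25}

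\begin{document}

\begin{abstract}
We study how much integrability the pointwise ergodic theorem requires along sets of integers with restricted digits.
Suppose that the allowed digits form a nontrivial tile of $\Z/b\Z$, as they do for the sums of distinct powers of $4$ and for the integers whose decimal digits are all even.
We show that in every aperiodic system the averages are almost everywhere unbounded for some function in $L(\log L)^{\alpha}$, for any $\alpha < 1$.
More precisely, this happens in every Orlicz class $\varphi(L)$ with $\varphi(t) = o(t \log t / \log\log t)$.

Differentiation by the associated Cantor measures at the scales $b^{-j}$ fails in the same classes.
For polynomials over a finite field with restricted coefficients, we obtain divergence whenever $\varphi(t) = o(t \log t)$, for every set of coefficients that contains $0$ and is not an additive group.
\end{abstract}

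\maketitle


\section{Introduction}

Bourgain \cite{bourgain} proved that ergodic averages along the squares converge almost everywhere for functions in $L^p$ with $p > 1$, and Buczolich and Mauldin \cite{bm} proved that they can diverge for functions in $L^1$.
Each pointwise theorem along a sparse set thus comes with an endpoint problem: how much more than integrability does it need?
This paper concerns the endpoint problem for sets defined by restrictions on digits.
For a natural family of such sets, we show that essentially a full logarithm is necessary.

Throughout, an \emph{Orlicz function} is a convex, strictly increasing function $\varphi : [0,\infty) \to [0,\infty)$ with $\varphi(0) = 0$, and $\varphi(L)$ is the class of measurable functions $f$ for which $\varphi(|f|)$ is integrable.
On a probability space, $\varphi(L) \subseteq L^1$.


\subsection{Integers with restricted digits}

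Let $b \ge 3$, and let $D \subsetneq \{0, 1, \dots, b-1\}$ with $0 \in D$ and $|D| \ge 2$.
The \emph{integer Cantor set} with base $b$ and digit set $D$ is the increasing union of the sets
\begin{equation} \label{eq: Sk}
	S_k = \left\{ \sum_{j=0}^{k-1} d_j b^j : d_0, \dots, d_{k-1} \in D \right\}, \qquad k \ge 0.
\end{equation}
Its first $|D|^k$ elements are exactly the elements of $S_k$.
Multiple recurrence along these sets is studied in \cite{bflmr}.
Brokering Pinilla, Iosevich, and Krause \cite{bik} showed that ergodic averages along them converge almost everywhere for functions in $L^p$, $2 \le p < \infty$.

We call $D$ a \emph{tiling digit set} if, in addition, there is a set $E \subseteq \Z/b\Z$ such that every element of $\Z/b\Z$ is uniquely of the form $d + e$ with $d \in D$ and $e \in E$.
Examples are $\{0,1\}$ in any even base $b \ge 4$, $\{0,2\}$ in base $4$, and $\{0,2,4,6,8\}$ in base $10$.

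\begin{theorem} \label{thm: integers}
	Let $D$ be a tiling digit set, and let $\varphi$ be an Orlicz function with
	\begin{equation} \label{eq: phi}
		\varphi(t) = o\left( \frac{t \log t}{\log\log t} \right) \qquad \text{as } t \to \infty.
	\end{equation}
	Let $T$ be an invertible, aperiodic, measure-preserving transformation of a standard probability space $(X, \mu)$.
	Then there is a nonnegative $f \in \varphi(L)$ such that
	\begin{equation*}
		\limsup_{k \to \infty} \frac{1}{|S_k|} \sum_{s \in S_k} f(T^s x) = \infty \qquad \text{for almost every } x \in X.
	\end{equation*}
\end{theorem}

In particular, the pointwise ergodic theorem along these sets fails in $L(\log L)^{\alpha}$ for every $\alpha < 1$.


\subsection{Differentiation by Cantor measures}

Let $\nu$ be the distribution of $\sum_{j \ge 1} d_j b^{-j}$, where the digits $d_j$ are independent and uniform in $D$.
If $f$ is continuous, then its averages against the dilates of $\nu$ by $b^{-j}$ converge to $f$.
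The following analogue of Theorem \ref{thm: integers} limits how far this can be extended.
It applies, for instance, to the Cantor measure of ratio $1/4$.

\begin{theorem} \label{thm: measures}
	Let $D$ be a tiling digit set, and let $\varphi$ be an Orlicz function satisfying \eqref{eq: phi}.
	Then there is a nonnegative Borel function $f \in \varphi(L)$ on $\R/\Z$ such that
	\begin{equation*}
		\limsup_{j \to \infty} \int f(x - b^{-j} t) \, d\nu(t) = \infty \qquad \text{for almost every } x \in \R/\Z.
	\end{equation*}
\end{theorem}

\begin{remark}
	Curved measures behave much better.
	Seeger, Tao, and Wright \cite{stw} proved weak type $L \log\log L$ bounds for the lacunary spherical maximal function and for the maximal function along the parabola.
	By Theorem \ref{thm: measures}, no such bound holds for the $b$-adic maximal function of $\nu$.
\end{remark}


\subsection{Polynomials with restricted coefficients}

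The tiling hypothesis and the factor $\log\log t$ both enter our proof because of carries.
When digits are added without carrying, neither is needed.

Let $Z$ be a finite abelian group, let $\Gamma = \bigoplus_{j \ge 0} Z$, and let $0 \in D \subseteq Z$.
Put
\begin{equation} \label{eq: Sk free}
	S_k = \left\{ (d_0, \dots, d_{k-1}, 0, 0, \dots) : d_0, \dots, d_{k-1} \in D \right\}.
\end{equation}
For $Z = \F_q$, this is the set of polynomials of degree less than $k$ with all coefficients in $D$.
If $D$ is a subgroup, then the averages over $S_k$ form a reverse martingale, so they converge almost everywhere for every integrable function.
In every other case, no Orlicz condition with $\varphi(t) = o(t \log t)$ is enough.

\begin{theorem} \label{thm: polynomials}
	Suppose $D$ is not a subgroup of $Z$, and let $\varphi$ be an Orlicz function with $\varphi(t) = o(t \log t)$.
	Let $(T^a)_{a \in \Gamma}$ be a free measure-preserving action on a standard probability space $(X,\mu)$.
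	Then there is a nonnegative $f \in \varphi(L)$ such that
	\begin{equation*}
		\limsup_{k \to \infty} \frac{1}{|S_k|} \sum_{s \in S_k} f(T^s x) = \infty \qquad \text{for almost every } x \in X.
	\end{equation*}
\end{theorem}


\section{Revisiting the Buczolich--Mauldin example} \label{sec: bm}

The counterexample of \cite{bm} starts from a congruence obstruction, as does its extension to higher powers and to the primes by LaVictoire \cite{lavictoire}.
Modulo a suitable $q$, the squares occupy few residue classes.
Mass placed near the multiples of $q$ therefore has all of its averages confined to a small periodic set.
The complement of this set remains available to a second function living at a much finer scale, and the process is iterated.

We use this idea as well.
Our recursion also resembles the first-hit constructions recently used for rough maximal operators; see \cite[Section 3]{zj}, where the first-hit rule is attributed to Tseng.
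For the squares, the modulus has to exceed all of the finer scales, so the functions become extremely tall.
For Cantor sets, the same short obstruction can be placed at any position in the digit expansion.
This lets us arrange the recursion so that the height depends only on the depth of nesting and not on the number of scales.

We treat two settings together.
\begin{enumerate}[(I)]
	\item $\Gamma = \Z$, $Q_n = \Z/b^n\Z$, $S_k$ is given by \eqref{eq: Sk}, and $C = \{0,1\}$.
	\item $\Gamma = \bigoplus_{j \ge 0} Z$, $Q_n = Z^n$ is the quotient recording the first $n$ coordinates, $S_k$ is given by \eqref{eq: Sk free}, and $C = \{0\}$. Here we write $b = |Z|$.
\end{enumerate}
In both settings, $0 \in D$ and $|D| \ge 2$, and $C$ is the set of possible borrows in a subtraction.
The symbols $\E$ and $\P$ refer to uniform distributions on finite sets.
For $f : Q_n \to [0,\infty)$ and $0 \le k \le n$, define
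\begin{equation*}
	A_k f(x) = \E_{s \in S_k} f(x - s), \qquad L_k f(x) = \min_{c \in C} A_k f(x - c), \qquad Mf(x) = \max_{0 \le k \le n} L_k f(x).
\end{equation*}
These operators are monotone, positively homogeneous, and commute with translations.
Also, $L_k(f+g) \ge L_k f + L_k g$.

The obstruction we need is described by the next definition.

\begin{definition} \label{def: trap}
	An \emph{$(\eps, \theta, H)$-trap} consists of an integer $m \ge 1$, a nonempty set $B \subseteq Q_m$, and a function $h : Q_m \to [0,H]$ such that
	\begin{enumerate}[(1)]
		\item $h$ vanishes outside $B$ and $\E_{w \in B} h(w) = 1$,
		\item $L_m h(w) \ge 1$ for at least $(1-\eps)|B|$ elements $w \in B$, and
		\item $\E_{w \in B} L_m \one_{B^c}(w) \ge \theta$.
	\end{enumerate}
\end{definition}

Conditions (1) and (2) say that averaging spreads $h$ almost evenly over $B$, with almost no waste.
Condition (3) says that mass placed outside $B$ still contributes to the averages inside $B$.
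Such mass can be used a second time, at a finer scale, outside $B$.
Repeating this gives the following general result.

\begin{theorem} \label{thm: trap}
	Let $K \in \N$, $0 \le \eps \le \frac{1}{2K}$, and $\theta > 0$, and suppose that an $(\eps,\theta,H)$-trap exists.
	Then there are $n \in \N$ and $f : Q_n \to [0, H^K]$ such that
	\begin{equation*}
		\E f = 1 \qquad \text{and} \qquad \P\left( Mf \ge \frac{\theta K}{10} \right) \ge \frac{\theta}{10}.
	\end{equation*}
\end{theorem}


\section{Key lemmas and proof of Theorem \ref{thm: trap}}

An element of $Q_n$ is a string of $n$ digits.
Cutting strings into blocks, with the least significant block first, identifies $Q_{n_1 + \dots + n_r}$ with $Q_{n_1} \times \dots \times Q_{n_r}$ as a set.
The blocks of a uniform element are independent and uniform.

Fix $x = (x_1, \dots, x_r)$ and $c \in C$, and let $k = n_1 + \dots + n_{r-1} + k'$ with $0 \le k' \le n_r$.
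A uniform element $s \in S_k$ has independent uniform blocks $s_1 \in S_{n_1}, \dots, s_{r-1} \in S_{n_{r-1}}$ and $s_r \in S_{k'}$.
Subtracting block by block gives
\begin{equation} \label{eq: subtraction}
	x - c - s = (x_1 - c_1 - s_1, \ \dots, \ x_r - c_r - s_r),
\end{equation}
where $c_1 = c$ and each borrow $c_i \in C$ is determined by $x$, $c$, and $s_1, \dots, s_{i-1}$.

\begin{lemma} \label{lem: blocks}
	\leavevmode
	\begin{enumerate}[(a)]
		\item Let $F(x_1, \dots, x_r) = \prod_{i=1}^r f_i(x_i)$ with $f_i : Q_{n_i} \to [0,\infty)$, and let $k, k'$ be as above. Then
		\begin{equation*}
			L_k F(x) \ge L_{k'} f_r(x_r) \prod_{i < r} L_{n_i} f_i(x_i).
		\end{equation*}
		\item Let $F : Q_n \times Q_p \times Q_{\ell} \to [0,\infty)$, $u \in Q_{\ell}$, and $g : Q_n \to [0,\infty)$. Suppose $F(y,v,u) \ge g(y)$ for all $y$ and $v$. Then $MF(y,v,u) \ge Mg(y)$ whenever $v \ne 0$.
	\end{enumerate}
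\end{lemma}

\begin{proof}
	For (a), fix $c \in C$ and use \eqref{eq: subtraction}.
	With $s_1, \dots, s_{r-1}$ fixed, the average of $f_r(x_r - c_r - s_r)$ over $s_r$ is at least $L_{k'} f_r(x_r)$, whatever the value of $c_r$.
	Now average over $s_{r-1}, \dots, s_1$ in that order, using the same bound each time.

	For (b), let $k \le n$, $s \in S_k$, and $c \in C$.
	The second and third blocks of $s$ are zero.
	Since $v \ne 0$, a borrow into the second block does not reach the third.
	Hence $(y,v,u) - c - s = (y - c - s, v', u)$ for some $v'$, and so $L_k F(y,v,u) \ge L_k g(y)$.
\end{proof}

The averages of a function on $Q_n$ need not approach its mean, because $S_k$ is not equidistributed in $Q_n$.
We repair this by translating the function by an amount that depends on some much higher digits.

\begin{lemma} \label{lem: scramble}
	Let $g : Q_n \to [0,\infty)$ with $\E g = 1$, and let $p \in \N$.
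	There are $N \in \N$ and $g^{\sharp} : Q_N \to [0,\infty)$ such that
	\begin{enumerate}[(1)]
		\item $g^{\sharp}$ has the same distribution as $g$,
		\item $L_N g^{\sharp} \ge \frac{1}{2}$ everywhere, and
		\item $\E \min(Mg^{\sharp}, \lambda) \ge (1 - b^{-p}) \, \E \min(Mg, \lambda)$ for every $\lambda \ge 0$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	We first find $\ell \in \N$ and a map $\zeta : Q_{\ell} \to Q_n$ with
	\begin{equation} \label{eq: hash}
		\P_{s \in S_{\ell}} \left( \zeta(u - s) = a \right) \ge \frac{1}{2b^n} \qquad \text{for all } u \in Q_{\ell} \text{ and } a \in Q_n.
	\end{equation}
	Choose the values of $\zeta$ independently and uniformly.
	For fixed $u$, the $|D|^{\ell}$ points $u - s$ are distinct.
	By the Chernoff bound, \eqref{eq: hash} fails for a given pair $(u,a)$ with probability at most $\exp(-|D|^{\ell}/(8b^n))$.
	There are $b^{\ell + n}$ pairs and $|D| \ge 2$, so a suitable $\zeta$ exists when $\ell$ is large.

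	Let $N = n + p + \ell$, and define
	\begin{equation*}
		g^{\sharp}(y,v,u) = g(y - \zeta(u)), \qquad (y,v,u) \in Q_n \times Q_p \times Q_{\ell}.
	\end{equation*}
	Property (1) is clear.
	For (2), apply \eqref{eq: subtraction} and fix $c$, $s_1$, and $s_2$.
	This fixes the first block $y'$ of the difference, as well as the borrow $c_3$.
	By \eqref{eq: hash},
	\begin{equation*}
		\E_{s_3 \in S_{\ell}} \, g\left( y' - \zeta(u - c_3 - s_3) \right) \ge \frac{1}{2b^n} \sum_{a \in Q_n} g(y' - a) = \frac{1}{2}.
	\end{equation*}
	Finally, Lemma \ref{lem: blocks}(b) gives $Mg^{\sharp}(y,v,u) \ge Mg(y - \zeta(u))$ for $v \ne 0$, which implies (3).
\end{proof}

\begin{remark}
	The number $N$ may be much larger than $n$.
	This costs nothing, since only the distribution of a function matters for membership in an Orlicz class.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm: trap}]
	Let $(m, B, h)$ be the trap.
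	Condition (1) of Definition \ref{def: trap} forces $H \ge 1$.
	Put
	\begin{equation*}
		\gamma = \frac{|B|}{b^m} > 0, \qquad B' = \{w \in B : L_m h(w) \ge 1\}, \qquad e(w) = L_m \one_{B^c}(w) \in [0,1].
	\end{equation*}
	For $j \ge 0$, let $\mathcal{F}_j$ be the set of all functions $f : Q_n \to [0,H^j]$ with $\E f = 1$, where $n \in \N$ is arbitrary.
	This set contains the constant function $1$.
	Define
	\begin{equation*}
		\sigma_j = \sup_{f \in \mathcal{F}_j} \E \min(Mf, j) \in [0,j].
	\end{equation*}
	We claim that
	\begin{equation} \label{eq: recursion}
		\sigma_{j+1} \ge (1 - \eps) \sigma_j + \frac{\theta}{2}.
	\end{equation}

	Take $f \in \mathcal{F}_j$, defined on $Q_n$, together with $g \in \mathcal{F}_{j+1}$ and $p \in \N$.
	Let $g^{\sharp} : Q_N \to [0,H^{j+1}]$ be given by Lemma \ref{lem: scramble}.
	On $Q_N \times Q_p \times Q_m \times Q_n$, set
	\begin{equation*}
		F(y,v,w,t) = h(w) f(t) + \one_{B^c}(w) g^{\sharp}(y).
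	\end{equation*}
	The two terms have disjoint supports, so $F \le H^{j+1}$.
	Also $\E F = \gamma + (1 - \gamma) = 1$.
	Thus $F \in \mathcal{F}_{j+1}$.

	Suppose first that $w \in B$.
	Choose $k' \le n$ with $L_{k'} f(t) = Mf(t)$, and let $k = N + p + m + k'$.
	Apply Lemma \ref{lem: blocks}(a) to each term of $F$, placing the constant function $1$ on the blocks that do not appear in it.
	This gives
	\begin{equation*}
		L_k F(y,v,w,t) \ge L_m h(w) \, Mf(t) + e(w) \, L_N g^{\sharp}(y) \ge \one_{B'}(w) \, Mf(t) + \frac{e(w)}{2}.
	\end{equation*}
	Since $e(w) \le 1$, it follows that
	\begin{equation} \label{eq: inside}
		\min\left( MF(y,v,w,t), j+1 \right) \ge \one_{B'}(w) \min(Mf(t), j) + \frac{e(w)}{2}.
	\end{equation}

	Suppose next that $w \notin B$ and $v \ne 0$.
	Lemma \ref{lem: blocks}(b), with $u = (w,t)$, gives
	\begin{equation} \label{eq: outside}
		MF(y,v,w,t) \ge Mg^{\sharp}(y).
	\end{equation}

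	Average \eqref{eq: inside} and \eqref{eq: outside}, and use conditions (2) and (3) of Definition \ref{def: trap} and property (3) of Lemma \ref{lem: scramble}.
	We obtain
	\begin{equation*}
		\sigma_{j+1} \ge \gamma \left( (1-\eps) \, \E \min(Mf, j) + \frac{\theta}{2} \right) + (1 - \gamma)(1 - b^{-p})^2 \, \E \min(Mg, j+1).
	\end{equation*}
	Letting $p \to \infty$ and taking suprema over $f$ and $g$ yields
	\begin{equation*}
		\sigma_{j+1} \ge \gamma \left( (1-\eps)\sigma_j + \frac{\theta}{2} \right) + (1-\gamma)\sigma_{j+1}.
	\end{equation*}
	As $\sigma_{j+1}$ is finite and $\gamma > 0$, this proves \eqref{eq: recursion}.

	Since $\sigma_0 = 0$ and $(1-\eps)^K \ge 1 - K\eps \ge \frac{1}{2}$, we conclude that $\sigma_K \ge \theta K/4$.
	Choose $f \in \mathcal{F}_K$ with $\E \min(Mf,K) \ge \theta K/5$.
	Then
	\begin{equation*}
		\frac{\theta K}{5} \le \frac{\theta K}{10} + K \, \P\left( Mf \ge \frac{\theta K}{10} \right),
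	\end{equation*}
	which is the required bound.
\end{proof}


\section{Constructing the counterexamples}

It remains to find traps and to transfer the resulting functions to the spaces in the main theorems.
Call an Orlicz function $\varphi$ \emph{insufficient} if, for all $\lambda, \delta > 0$, there are $n \in \N$ and $g : Q_n \to [0,\infty)$ with
\begin{equation} \label{eq: insufficient}
	\E \varphi(g) < \delta \qquad \text{and} \qquad \P(Mg \ge \lambda) > 1 - \delta.
\end{equation}

\begin{lemma} \label{lem: insufficient}
	Let $\theta > 0$.
	Suppose that a $(\frac{1}{2K}, \theta, H_K)$-trap exists for every large $K \in \N$.
	If $\varphi$ is an Orlicz function with $\varphi(H_K^K)/H_K^K = o(K)$, then $\varphi$ is insufficient.
\end{lemma}

\begin{proof}
	Fix $\lambda, \delta > 0$, and choose $R \in \N$ with $(1 - \theta/10)^R < \delta$.
	Let $K \ge 10\lambda/\theta$ be large, and let $f : Q_n \to [0,H_K^K]$ be given by Theorem \ref{thm: trap}.
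	The expected proportion of $Q_n$ missed by $R$ independent random translates of $\{Mf \ge \theta K/10\}$ is less than $\delta$.
	Fix $a_1, \dots, a_R \in Q_n$ for which the proportion missed is less than $\delta$, and put
	\begin{equation*}
		g(x) = \frac{10\lambda}{\theta K} \max_{1 \le i \le R} f(x - a_i).
	\end{equation*}
	Then $\P(Mg \ge \lambda) > 1 - \delta$ and $g \le H_K^K$.
	By convexity, $\varphi(t)/t$ is nondecreasing, so
	\begin{equation*}
		\E \varphi(g) \le \frac{\varphi(H_K^K)}{H_K^K} \, \E g \le \frac{\varphi(H_K^K)}{H_K^K} \cdot \frac{10 \lambda R}{\theta K}.
	\end{equation*}
	The right side is less than $\delta$ once $K$ is large enough.
\end{proof}

We will combine the finite examples by means of the following observation.

\begin{lemma} \label{lem: assemble}
	Let $(X,\mu)$ be a probability space, and let $(P_k)_{k \ge 0}$ be positive linear operators on $L^1(\mu)$.
	Suppose that for each $i \in \N$ there is a measurable $f_i \ge 0$ with
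	\begin{equation*}
		\int \varphi(f_i) \, d\mu \le 2^{-i} \qquad \text{and} \qquad \mu\left( \sup_k P_k f_i \ge i \right) \ge 1 - 3 \cdot 2^{-i}.
	\end{equation*}
	Then $f = \sup_i f_i$ belongs to $\varphi(L)$, and $\limsup_{k \to \infty} P_k f = \infty$ almost everywhere.
\end{lemma}

\begin{proof}
	We have $\varphi(f) \le \sum_i \varphi(f_i)$, so $f \in \varphi(L) \subseteq L^1$.
	By positivity and the Borel--Cantelli lemma, $\sup_k P_k f = \infty$ almost everywhere.
	Each $P_k f$ is finite almost everywhere, so the upper limit is infinite as well.
\end{proof}


\subsection{Integers with restricted digits}

In setting (I), a trap must be insensitive to a borrow, so we look for a set $B$ that is almost invariant under translation by $1$.
This is where the tiling hypothesis is used.

\begin{lemma} \label{lem: tiling trap}
	Let $D$ be a tiling digit set, let $r \in \N$, and put $\eps = (1 - 1/b)^r$.
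	Then there is an $(\eps, |D|^{-4} - \eps, |D|^{r+2})$-trap.
\end{lemma}

\begin{proof}
	Let $E$ be a tiling complement of $D$, so that $|E| = b/|D|$ and $2 \le |E| < b$.
	Every translate of $E$ modulo $b$ is also a tiling complement, so we may represent $E$ by a subset of $\{0, \dots, b-2\}$.
	The set of integers $G = D + E$ is then a complete system of residues modulo $b$ contained in $\{0, \dots, 2b-3\}$.
	It has $b$ elements and is covered by the $b-1$ pairs $\{2i, 2i+1\}$, $0 \le i \le b-2$.
	Hence $G$ contains two consecutive integers.

	Let $E_r$ and $G_r$ be the sets of sums $\sum_{j<r} a_j b^j$ with all $a_j \in E$ and with all $a_j \in G$, respectively.
	By induction on $r$, the $b^r$ sums defining $G_r$ form a complete system of residues modulo $b^r$.
	Each of them is uniquely the sum of an element of $E_r$ and an element of $S_r$.
	Put $m = r+2$, and in $Q_m$ define
	\begin{equation*}
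		B = E_r + S_m = G_r + b^r S_2, \qquad h = |D|^m \one_{E_r}.
	\end{equation*}
	Each element of $B$ has a unique representation in each of these two sums.
	Therefore $|B| = |D|^m |E_r|$ and $A_m h = \one_B$.
	Since $0 \in S_m$, we have $E_r \subseteq B$, and condition (1) of Definition \ref{def: trap} follows.

	Next we show that
	\begin{equation} \label{eq: invariance}
		|B \setminus (B+1)| = |(B+1) \setminus B| \le \eps |B|.
	\end{equation}
	Let $z = \sum_{j<r} g_j b^j$, with the $g_j$ independent and uniform in $G$.
	Starting from $\kappa_0 = 1$, let $g_j'$ be the element of $G$ congruent to $g_j + \kappa_j$ modulo $b$, and let
	\begin{equation*}
		\kappa_{j+1} = \frac{g_j + \kappa_j - g_j'}{b}.
	\end{equation*}
	Then $z + 1 = \sum_{j<r} g_j' b^j + \kappa_r b^r$.
	Since $|g_j - g_j'| \le 2b-3$, induction shows that every $\kappa_j$ lies in $\{-1,0,1\}$.
	If $\kappa_j = 0$, then $\kappa_{j+1} = 0$.
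	If $\kappa_j = \pm 1$, then $g_j + \kappa_j \in G$ for at least one value of $g_j$, because $G$ contains two consecutive integers, and this value gives $\kappa_{j+1} = 0$.
	As $g_j$ is independent of $\kappa_j$, we get $\P(\kappa_r \ne 0) \le \eps$.
	So $z + 1 \in G_r$ for all but a proportion at most $\eps$ of the $z \in G_r$, and \eqref{eq: invariance} follows.
	Since $L_m h = \one_{B \cap (B+1)}$, this proves condition (2).

	For condition (3), we first check that $S_2 - S_2$ is not contained in a translate of $S_2$ in $\Z/b^2\Z$.
	If it were, then $S_2 - S_2 = S_2$, because $S_2 \subseteq S_2 - S_2$.
	So $S_2$ would be a subgroup of order $|D|^2$, namely the multiples of $|E|^2$.
	Counting its elements in $\{0, \dots, b-1\}$ would give
	\begin{equation*}
		|D| = \left\lceil \frac{b}{|E|^2} \right\rceil = \left\lceil \frac{|D|}{|E|} \right\rceil,
	\end{equation*}
	which is impossible since $|D| \ge 2$ and $|E| \ge 2$.

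	Now let $w = z + b^r a \in B$ and $s = s' + b^r a' \in S_m$ be independent and uniform, where $z \in G_r$, $s' \in S_r$, and $a, a' \in S_2$.
	Write $z - s' = z' + b^r \kappa$ with $z' \in G_r$ and $\kappa \in \Z$.
	Then $w - s \in B$ if and only if $a - a' + \kappa \in S_2$ modulo $b^2$.
	For each choice of $z$ and $s'$, the previous paragraph shows that this fails for at least one of the $|D|^4$ pairs $(a,a')$.
	Hence $\P(w - s \notin B) \ge |D|^{-4}$.
	By \eqref{eq: invariance}, we also have $\P(w - s \in (B+1) \setminus B) \le \eps$.
	Consequently,
	\begin{equation*}
		\E_{w \in B} L_m \one_{B^c}(w) \ge \P\left( w - s \notin B \text{ and } w - 1 - s \notin B \right) \ge |D|^{-4} - \eps. \qedhere
	\end{equation*}
\end{proof}

\begin{lemma} \label{lem: integer insufficient}
	If $D$ is a tiling digit set, then every Orlicz function satisfying \eqref{eq: phi} is insufficient.
\end{lemma}

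\begin{proof}
	Apply Lemma \ref{lem: tiling trap} with $r = \lceil b \log(2K) \rceil$, so that $\eps \le \frac{1}{2K}$.
	For large $K$, this gives a $(\frac{1}{2K}, \frac{1}{2}|D|^{-4}, H_K)$-trap with $H_K = K^{\beta}$, where $\beta \ge 1$ depends only on $b$.
	For $t = H_K^K$ and large $K$,
	\begin{equation*}
		\frac{\log t}{\log\log t} = \frac{\beta K \log K}{\log(\beta K \log K)} \le \beta K.
	\end{equation*}
	Thus $\varphi(t)/t = o(K)$ by \eqref{eq: phi}, and Lemma \ref{lem: insufficient} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: integers}]
	Fix $i \in \N$.
	By Lemma \ref{lem: integer insufficient}, there is $g : Q_n \to [0,\infty)$ satisfying \eqref{eq: insufficient} with $\lambda = i$ and $\delta = 2^{-i}$.
	By Rokhlin's lemma, there is a measurable set $X_0$ such that the sets $T^a X_0$, $0 \le a < 2^i b^n$, are disjoint and have total measure greater than $1 - 2^{-i}$.
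	Define $f_i = g(-a)$ on $T^a X_0$, and $f_i = 0$ outside the tower.
	Then $\int \varphi(f_i) \, d\mu \le \E \varphi(g) < 2^{-i}$.

	If $x \in T^a X_0$ with $0 \le a < (2^i - 1) b^n$, then for every $k \le n$,
	\begin{equation*}
		\frac{1}{|S_k|} \sum_{s \in S_k} f_i(T^s x) = A_k g(-a) \ge L_k g(-a).
	\end{equation*}
	So one of these averages is at least $i$ on a set of measure at least $(1 - 2^{-i})^3 \ge 1 - 3 \cdot 2^{-i}$.
	Lemma \ref{lem: assemble} completes the proof.
\end{proof}


\subsection{Differentiation by Cantor measures}

\begin{proof}[Proof of Theorem \ref{thm: measures}]
	Fix $i \in \N$, and let $g : Q_n \to [0,\infty)$ be as in the previous proof.
	Define $f_i(x) = g(\lfloor b^n x \rfloor)$ for $x \in \R/\Z$.
	Then $\int \varphi(f_i) < 2^{-i}$.

	Let $0 \le k \le n$.
	If $t$ has distribution $\nu$, then $b^k t$ has the distribution of $s + t'$, where $s$ is uniform in $S_k$ and $t' \in [0,1]$ is independent of $s$.
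	For each $t'$, we have $\lfloor b^n x - t' \rfloor = \lfloor b^n x \rfloor - c$ for some $c \in \{0,1\}$.
	Averaging first over $s$ and then over $t'$ gives
	\begin{equation*}
		\int f_i\left( x - b^{-(n-k)} t \right) d\nu(t) \ge L_k g(\lfloor b^n x \rfloor).
	\end{equation*}
	Hence $\sup_{j \ge 0} \int f_i(x - b^{-j} t) \, d\nu(t) \ge i$ on a set of measure greater than $1 - 2^{-i}$, and Lemma \ref{lem: assemble} applies.
\end{proof}


\subsection{Polynomials with restricted coefficients}

In setting (II), a single digit already provides a trap.

\begin{proof}[Proof of Theorem \ref{thm: polynomials}]
	Since $D$ contains $0$ and is not a subgroup, $|D| \ge 2$ and $D - D \not\subseteq D$.
	Take $m = 1$, $B = D$, and $h = |D| \one_{\{0\}}$.
	Then $L_1 h = \one_D$ and
	\begin{equation*}
		\E_{w \in D} L_1 \one_{D^c}(w) = \P_{w, s \in D}(w - s \notin D) \ge |D|^{-2}.
	\end{equation*}
	This is an $(\eps, |D|^{-2}, |D|)$-trap for every $\eps \ge 0$.
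	The hypothesis on $\varphi$ gives $\varphi(|D|^K)/|D|^K = o(K)$, so $\varphi$ is insufficient by Lemma \ref{lem: insufficient}.

	Fix $i \in \N$, and let $g : Z^n \to [0,\infty)$ satisfy \eqref{eq: insufficient} with $\lambda = i$ and $\delta = 2^{-i}$.
	Regard $Z^n$ as the subgroup of $\Gamma$ supported on the first $n$ coordinates.
	This finite group acts freely on a standard probability space, so it has a measurable fundamental domain $X_0$.
	Define $f_i = g(-a)$ on $T^a X_0$ for $a \in Z^n$.
	Then $\int \varphi(f_i) \, d\mu < 2^{-i}$.
	For $k \le n$, the average of $f_i$ along $S_k$ equals $A_k g(-a)$ on $T^a X_0$.
	The theorem now follows from Lemma \ref{lem: assemble}.
\end{proof}


\section{Concluding remarks}

The construction is quantitative.
For a tiling digit set and all large $H$, Theorem \ref{thm: trap} and Lemma \ref{lem: tiling trap} give a periodic function $f : \Z \to [0,H]$ of mean $1$ such that
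\begin{equation*}
	\sup_k \frac{1}{|S_k|} \sum_{s \in S_k} f(x - s) \ge c \, \frac{\log H}{\log\log H}
\end{equation*}
on a set of density at least $c$, where $c > 0$ depends only on $b$.
Without carries, the lower bound is $c \log H$.

Our results are necessary conditions only, and they leave two matters open over the integers.
The first is the factor $\log\log H$.
It arises because about $\log K$ digits are needed to reduce the effect of a borrow to $1/K$, and we do not know whether this loss can be avoided.
The second is the tiling hypothesis.
It excludes the middle-third set, for which $b = 3$ and $D = \{0,2\}$, and we have not found suitable traps in that case.

\begin{question}
	Does Theorem \ref{thm: integers} hold for every Orlicz function with $\varphi(t) = o(t \log t)$?
	Is there a digit set $D \subsetneq \{0, \dots, b-1\}$, with $0 \in D$ and $|D| \ge 2$, for which the pointwise ergodic theorem holds in $L^1$?
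\end{question}


\end{document}
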